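\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The multiplicity conjecture for radical ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lower bound in the multiplicity conjecture of Herzog, Huneke, and Srinivasan fails without the Cohen-Macaulay hypothesis. We prove that it holds for all unmixed radical ideals, with a constant that depends only on the codimension $c$ and the projective dimension $p$. This solves a problem of Migliore, Nagel, and R\"omer. In characteristic zero we find the best constant if $p<2c$, and we show that it has order $p^{c-1}$ in general. The main tool is a sharp bound for the Hilbert series of a radical ideal in terms of the degrees and codimensions of its components. It also shows that a variety of degree $e$ and codimension $c$ in $\PP^N$ lies on a hypersurface of degree at most $6N^{1-1/c}e^{1/c}$. This improves a bound of Chardin and is optimal up to an absolute constant.
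\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R=K[x_1,\dots,x_n]$ be a standard graded polynomial ring over an algebraically closed field $K$, and let $I\subset R$ be a proper homogeneous ideal of codimension $c\ge 1$. We write $e(R/I)$ for the multiplicity and $p$ for the projective dimension of $R/I$. Thus $p-c$ measures how far $R/I$ is from being Cohen-Macaulay. For $1\le i\le p$, let $m_i$ and $M_i$ be the least and the largest degree of a generator of the $i$-th module in the minimal free resolution of $R/I$.

A formula of Huneke and Miller \cite{HM} led Herzog, Huneke, and Srinivasan to conjecture the following bounds. They were established in low codimensions in \cite{HS} and \cite{MNR}, and in general by Eisenbud and Schreyer \cite{ES}.

\begin{theorem}\label{thm-cm}
If $R/I$ is Cohen-Macaulay, then
\[
\frac{1}{c!}\prod_{i=1}^c m_i\le e(R/I)\le \frac{1}{c!}\prod_{i=1}^c M_i .
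\]
\end{theorem}

Boij and S\"oderberg \cite{BS} proved that the upper bound is true for every ideal. The lower bound already fails for two skew lines in $\PP^3$. Migliore, Nagel, and R\"omer showed that replacing $c!$ by a larger constant does not repair it if $I$ is allowed to be mixed or non-radical. They raised the following problem \cite[Remark 2.4]{MNR}.

\begin{problem}\label{prob}
Is there a constant $k$ such that $e(R/I)\ge \frac1k\prod_{i=1}^c m_i$ for unmixed radical ideals $I$? Does $k=5$ work for reduced curves in $\PP^3$?
\end{problem}

The same authors gave a lower bound of a different kind for one-dimensional subschemes of $\PP^3$ in \cite{MNR2}. The decomposition theorem of \cite{BS} cannot answer Problem \ref{prob} by itself, because it does not distinguish radical ideals from others. In this paper we answer the problem in every codimension.

\begin{theorem}\label{thm-main}
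Let $I$ be an unmixed radical ideal of codimension $c\ge2$. Then:
\begin{enumerate}
\item $\displaystyle e(R/I)\ge \frac{(p-c)!}{p!}\,\prod_{i=1}^c m_i\,\prod_{j=1}^{p-c}\frac{m_c+j}{m_c-c+j}$;
\item $\displaystyle e(R/I)\ge \frac{1}{4(c+1)^2\,p^{c-1}}\,\prod_{i=1}^c m_i$, and $\displaystyle e(R/I)\ge\frac{m_1m_2}{10p}$ if $c=2$.
\end{enumerate}
\end{theorem}

For $p=c$, part (a) is the lower bound of Theorem \ref{thm-cm}. For reduced curves in $\PP^3$ it shows that $k=6$ works, whereas $k=5$ does not (Example \ref{ex-lines}). Part (b) is stronger when $p$ is large. It extends to all unmixed ideals if the multiplicity is corrected by the nilpotency orders of the components (Theorem \ref{thm-unmixed}).

These bounds have the right size. Let $k(c,p)$ be the least constant that works in Problem \ref{prob} for all unmixed radical ideals of codimension $c$ and projective dimension at most $p$, in any number of variables.

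\begin{theorem}\label{thm-sharp}
Assume that $K$ has characteristic zero and $2\le c\le p$. Then:
\begin{enumerate}
\item $k(c,p)=p!/(p-c)!$ if $p<2c$;
\item $\displaystyle\frac{1}{3\log(c+1)}\le \frac{k(c,p)}{(p-1)(p-2)\cdots(p-c+1)}\le 8(c+1)^2$;
\item $3p-4\le k(2,p)\le 10p$.
\end{enumerate}
\end{theorem}

In particular, no constant depending on $c$ alone exists. We do not determine the exact value of $k(c,p)$ for $p\ge 2c$; see Remark \ref{rem-hermite}.

Theorem \ref{thm-main}(a) follows quickly from \cite{BS} and Chardin's bound for Hilbert functions \cite{C}. That bound gives a constant of order $p^c$, and reaching the true order $p^{c-1}$ requires a new inequality. Write $H_M(z)=\sum_t(\dim_K M_t)z^t$ for the Hilbert series of a graded module $M$.

\begin{theorem}\label{thm-series}
Let $I=\fp_1\cap\dots\cap\fp_r$, where $\fp_j$ is a homogeneous prime ideal of codimension $c_j\ge1$ and degree $e_j$. Then, for every real number $z$ with $0<z<1$,
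\[
(1-z)^nH_I(z)\ge\prod_{j=1}^r\bigl(1-(1-z)^{c_j}\bigr)^{e_j}.
\]
\end{theorem}

The right-hand side does not depend on $n$. It is attained by a union of linear spaces defined by disjoint sets of variables, with $e_j$ spaces of codimension $c_j$ for each $j$. So the inequality is sharp for all degrees and codimensions.

Chardin \cite{C} showed that a variety of degree $e$ and codimension $c$ in $\PP^N$ lies on a hypersurface of degree at most $Ne^{1/c}$. We obtain the correct dependence on $N$.

\begin{corollary}\label{cor-interp}
Every reduced equidimensional subscheme of $\PP^N$ of degree $e$ and codimension $c\ge2$ lies on a hypersurface of degree at most $6N^{1-1/c}e^{1/c}$. In characteristic zero this is optimal up to an absolute constant for all $N>c$, even for irreducible varieties.
\end{corollary}

In Section \ref{sec-2} we prove Theorem \ref{thm-series}. Our method is to split a variety of degree $e$ into $e$ linear spaces over a finite extension of a Noether normalization. A correlation inequality for ideals handles these spaces one at a time, and the Frobenius map removes the error made in descending from the extension. In Section \ref{sec-3} we combine this with the Boij-S\"oderberg decomposition to prove Theorem \ref{thm-main}. Section \ref{sec-4} contains the examples that give Theorem \ref{thm-sharp}.

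\section{The Hilbert series of a radical ideal}\label{sec-2}

Throughout this section we fix a real number $z$ with $0<z<1$ and regard Hilbert series as real numbers by evaluating them at $z$. Every graded algebra will be finitely generated over $K$, graded by $\frac1q\mathbb N$ for some $q$, and equal to $K$ in degree zero. Hence the Hilbert series of its finitely generated modules converge.

For a graded module $M$ over a standard graded polynomial ring in $s$ variables, put $\kappa_M=(1-z)^sH_M$. If $\fa$ is an ideal of such a ring $S$, then $\kappa_\fa+\kappa_{S/\fa}=1$.

\begin{lemma}\label{lem-corr}
Let $S=K[w_1,\dots,w_s]$ be standard graded, let $C$ be a graded algebra, and put $T=C\otimes_KS$. For homogeneous ideals $\fa\subset S$ and $J\subset T$ one has
\[
H_{J\cap\fa T}\ge\kappa_\fa H_J .
\]
\end{lemma}

\begin{proof}
If $l$ has degree one and $M$ is a graded module, then $H_{M/lM}\ge(1-z)H_M$. Since $1-z>0$, this inequality can be iterated. The module $T/(J+\fa T)$ is the quotient of $(T/J)\otimes_K(S/\fa)$ by the $s$ linear forms $w_i\otimes1-1\otimes w_i$. Therefore
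\[
H_{T/(J+\fa T)}\ge(1-z)^sH_{S/\fa}H_{T/J}=(1-\kappa_\fa)H_{T/J}.
\]
We also have $H_{T/\fa T}=(1-\kappa_\fa)H_T$. As $J/(J\cap\fa T)\cong(J+\fa T)/\fa T$, subtraction gives
\[
H_J-H_{J\cap\fa T}\le(1-\kappa_\fa)(H_T-H_{T/J})=(1-\kappa_\fa)H_J .\qedhere
\]
\end{proof}

The case $C=K$ reads as follows.

\begin{corollary}\label{cor-corr}
Any two homogeneous ideals $I,J\subset R$ satisfy $\kappa_{I\cap J}\ge\kappa_I\kappa_J$.
\end{corollary}

The proof above uses Serre's reduction to the diagonal \cite{Se}. For a monomial ideal $I$, the number $\kappa_I$ is the probability that a monomial with independent, geometrically distributed exponents lies in $I$. In this case Corollary \ref{cor-corr} is an instance of Harris's correlation inequality \cite{Ha}.

We prove Theorem \ref{thm-series} more generally for symbolic powers. Let $\kappa_{c,a}$ denote $\kappa_\fa$ for the ideal $\fa=(w_1,\dots,w_c)^a$ of $K[w_1,\dots,w_c]$. Since $\kappa_{c,1}=1-(1-z)^c$, Theorem \ref{thm-series} is the case $a_1=\dots=a_r=1$ of the next result.

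\begin{theorem}\label{thm-symbolic}
Let $\fp_1,\dots,\fp_r\subset R$ be homogeneous primes, where $\fp_j$ has codimension $c_j\ge1$ and degree $e_j$. If a homogeneous ideal $I$ contains $\fp_1^{(a_1)}\cap\dots\cap\fp_r^{(a_r)}$, then
\[
\kappa_I\ge\prod_{j=1}^r\kappa_{c_j,a_j}^{\,e_j}.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor-corr} it suffices to show $\kappa_{\fp^{(a)}}\ge\kappa_{c,a}^{\,e}$ for a single prime $\fp$ of codimension $c$ and degree $e$. This is an equality if $c=n$, so let $c<n$.

A general linear projection of a projective variety onto a projective space of the same dimension is finite and generically \'etale. So we may assume that $A=R/\fp$ is finite over $P=K[x_{c+1},\dots,x_n]$ and that $\Frac A$ is separable of degree $e$ over $F=\Frac P$. We abbreviate $x_1,\dots,x_c$ by $x$, so that $R=P[x]$.

\smallskip
\emph{Step 1: Splitting.}
Let $\sigma_1,\dots,\sigma_e$ be the $P$-algebra embeddings of $A$ into an algebraic closure $\overline F$, and let $B$ be the ring generated by their images. Then $B$ is the quotient of the finite $P$-algebra $A\otimes_P\dots\otimes_PA$ by a prime that contracts to zero in $P$. Such a prime is minimal, hence homogeneous. Thus $B$ is a standard graded domain, finite over $P$, and each $\sigma_j\colon A\to B$ preserves degrees. Choose a graded free $P$-submodule $G\subset B$ of full rank and a form $0\ne g\in P$ with $gB\subset G$.

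\smallskip
\emph{Step 2: Positive characteristic.}
Let $q$ be a power of the characteristic, and take $q$-th roots in $\overline F$. The ring $B^{1/q}$ is graded by $\frac1q\mathbb N$. Its submodule $G^{1/q}$ is free over $P^{1/q}$, so it has a finite homogeneous $P$-basis $\{b_\nu\}$. We have $g^{1/q}B^{1/q}\subset G^{1/q}$. In particular, $\{b_\nu\}$ is an $F$-basis of the field $L=\Frac B^{1/q}$.

In the domain $T=B^{1/q}[x]=R\otimes_PB^{1/q}$ consider the ideals
\[
\fa_j=\bigl(x_1-\sigma_j(x_1),\dots,x_c-\sigma_j(x_c)\bigr),\qquad
J=\fa_1^a\cap\dots\cap\fa_e^a .
\]
For each $j$, the ring $T$ is the polynomial ring over $B^{1/q}$ in the $c$ displayed generators of $\fa_j$, and these have degree one. Applying Lemma \ref{lem-corr} $e$ times, starting with the unit ideal, we get
\begin{equation}\label{eq-lower}
H_J\ge\kappa_{c,a}^{\,e}\,H_T .
\end{equation}

Next we compare $J$ with $\fp^{(a)}$. By separability, the maps $\sigma_j$ give an isomorphism $L[x]/\fp L[x]=A\otimes_PL\cong L^e$. Hence $\fp L[x]$ is the product of the distinct maximal ideals $\fa_jL[x]$, and so $J\subset\fp^aL[x]$. For $f\in J$ write
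\[
g^{1/q}f=\sum_\nu r_\nu b_\nu\qquad\text{with } r_\nu\in R .
\]
Since $\fp^aL[x]=\bigoplus_\nu\fp^aF[x]\,b_\nu$ and $\fp\cap P=0$, each $r_\nu$ lies in $\fp^aF[x]\cap R\subset\fp^{(a)}$. Thus multiplication by $g^{1/q}$ embeds $J$ into $\bigoplus_\nu\fp^{(a)}b_\nu$. As $\bigoplus_\nu Rb_\nu\subset T$, it follows that
\begin{equation}\label{eq-upper}
z^{(\deg g)/q}H_J\le\kappa_{\fp^{(a)}}H_R\sum_\nu z^{\deg b_\nu}\le\kappa_{\fp^{(a)}}H_T .
\end{equation}
The inequalities \eqref{eq-lower} and \eqref{eq-upper} give $\kappa_{\fp^{(a)}}\ge z^{(\deg g)/q}\kappa_{c,a}^{\,e}$. The form $g$ does not depend on $q$, so the claim follows by letting $q$ tend to infinity.

\smallskip
\emph{Step 3: Characteristic zero.}
Put $\fq=\fp^{(a)}$. The finite $P$-module $R/\fq$ is torsion-free, so it has a graded embedding $\iota$ into a free $P$-module. Choose a finitely generated subring $\Lambda\subset K$ over which $\fp$, $\fq$, and $\iota$ are defined. We enlarge it so that $\fp_\Lambda^a\subset\fq_\Lambda$ and $R_\Lambda/\fp_\Lambda$ is finite over $P_\Lambda$. After inverting an element of $\Lambda$, we may assume by generic freeness that $R_\Lambda/\fp_\Lambda$, $R_\Lambda/\fq_\Lambda$, and the cokernel of $\iota_\Lambda$ are $\Lambda$-free. By \cite[9.7.7]{EGA} we may also assume that the geometric fibers of $R_\Lambda/\fp_\Lambda$ are integral.

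Specialize to the algebraic closure of a finite residue field of $\Lambda$. We obtain a prime $\fp'$ and an ideal $\fq'\supset(\fp')^a$ with the same Hilbert series as $\fp$ and $\fq$, and $R'/\fq'$ is torsion-free over $P'$. The only prime that contains $\fp'$ and contracts to zero in $P'$ is $\fp'$ itself. Hence $\fq'$ is $\fp'$-primary and contains $(\fp')^{(a)}$. Step 2 now gives $\kappa_\fq=\kappa_{\fq'}\ge\kappa_{c,a}^{\,e}$.
\end{proof}

\begin{remark}
Passing to $q$-th roots in order to make a finite extension almost free is a standard device of tight closure theory \cite{HoHu}. Note that $B$ need not be Cohen-Macaulay. Also, nothing is assumed about how the linear spaces $V(\fa_j)$ meet, because Lemma \ref{lem-corr} needs no transversality.
\end{remark}

\section{Lower bounds for the multiplicity}\label{sec-3}

We first state the form of Boij-S\"oderberg theory that we use. For a sequence $d=(d_1<\dots<d_r)$ of positive integers put
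\[
\pi_d(z)=1-\sum_{i=1}^r\Bigl(\prod_{j\ne i}\frac{d_j}{d_j-d_i}\Bigr)z^{d_i}.
\]
If $M$ is a Cohen-Macaulay module with a pure resolution with shifts $0,d_1,\dots,d_r$ and with $\beta_0$ generators, then $\kappa_M=\beta_0\pi_d$ and $e(M)=\beta_0d_1\cdots d_r/r!$ by \cite{HK} and \cite{HM}. Such a module exists for every $d$ with $r\le n$ by \cite{ES}. By \cite{BS}, the Betti table of $R/I$ is a positive rational combination of Betti tables of Cohen-Macaulay modules with pure resolutions. Consequently,
\begin{equation}\label{eq-bs}
\kappa_{R/I}=\sum_d\lambda_d\,\pi_d,\qquad\lambda_d>0,\quad\sum_d\lambda_d=1,
\end{equation}
where each $d$ has length at most $p$ and satisfies $d_i\ge m_i$.

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
By Theorem \ref{thm-cm} we may assume $D=p-c>0$. As $I$ is radical, $R/I$ then has positive depth. If the depth is at least two, we reduce modulo a general linear form. This preserves the Betti numbers and the multiplicity. The new ideal is saturated, so it is radical and unmixed by Bertini's theorem. Hence we may assume $n=p+1$, so that $I$ defines a reduced equidimensional subscheme of $\PP^p$ of dimension $D$. Chardin's theorem \cite{C} states that, in this situation,
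\begin{equation}\label{eq-chardin}
\dim_K(R/I)_t\le e(R/I)\binom{t+D}{D}\qquad\text{for all }t\ge0 .
\end{equation}

For a bound in the other direction we use the following fact from \cite{BS}: the coefficients of $\pi_d/(1-z)^n$ do not decrease if an entry of $d$ is raised or the last entry is deleted. We recall the reason. Suppose that $d'$ arises from $d$ by raising $d_i$ by one. Then $\pi_{d'}-\pi_d$ involves only the $r+1$ exponents $d_1,\dots,d_i,d_i+1,d_{i+1},\dots,d_r$, and it is divisible by $(1-z)^r$. It is therefore a multiple of $\kappa_M$ for a pure Cohen-Macaulay module $M$ with these shifts. The coefficient of $z^{d_i}$ shows that the multiple is positive. Deleting the last entry is the limit $d_r\to\infty$.

Put $m'=(m_1,\dots,m_c,m_c+1,\dots,m_c+D)$. The $m_i$ increase strictly, so $m_i\ge m_i'$ for all $i$. By \eqref{eq-bs}, the Hilbert series of $R/I$ is coefficientwise at least $\pi_{m'}/(1-z)^{p+1}$. Now $\pi_{m'}/(1-z)^p$ is a polynomial of degree $m_c-c$ whose value at $1$ is $m'_1\cdots m'_p/p!$. Thus
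\[
\dim_K(R/I)_{m_c-c}\ge\frac1{p!}\prod_{i=1}^cm_i\prod_{j=1}^D(m_c+j).
\]
The assertion follows by comparing this with \eqref{eq-chardin} for $t=m_c-c$.
\end{proof}

For part (b) we interpret $\pi_d$ as a distribution function. Let $\xi_1,\xi_2,\dots$ be independent exponential random variables of mean one. For positive real numbers $d_1,\dots,d_r$ and $s$, put
\[
\Phi(d_1,\dots,d_r;s)=\Prob\Bigl(\frac{\xi_1}{d_1}+\dots+\frac{\xi_r}{d_r}>s\Bigr).
\]
This function is symmetric in the $d_i$. It decreases if some $d_i$ is raised or deleted.

\begin{lemma}\label{lem-phi}
\begin{enumerate}
\item If $d_1<\dots<d_r$ are positive integers, then $\Phi(d;s)=1-\pi_d(\exp(-s))$.
\item For each $i$, the function $-\frac1{d_i}\log\Phi(d;s)$ is non-increasing in $d_i$.
\item One has $-\log\Phi(d;s)\le d_1\cdots d_r\,s^r/r!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Laplace transform of the density of $\sum\xi_i/d_i$ is
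\[
\prod_i\frac{d_i}{d_i+u}=\sum_i\Bigl(\prod_{j\ne i}\frac{d_j}{d_j-d_i}\Bigr)\frac{d_i}{d_i+u}.
\]
Invert the transform and integrate from $s$ to infinity.

(b) Put $Y=\max\{0,\,s-\sum_{j\ne i}\xi_j/d_j\}$. Conditioning on $Y$ shows that $\Phi(d;s)$ is the expectation of $\exp(-d_iY)$. Hence $\Phi(d;s)^{1/d_i}$ is the $L^{d_i}$-norm of $\exp(-Y)$. On a probability space this is non-decreasing in $d_i$, by Jensen's inequality.

(c) By (b), the quotient $-\log\Phi(d;s)/(d_1\cdots d_r)$ is at most its limit as all $d_i$ tend to zero. This limit is $s^r/r!$, because
\[
1-\Phi(d;s)=d_1\cdots d_r\int_{t_i\ge0,\ \sum t_i\le s}\exp\Bigl(-\sum_id_it_i\Bigr)\,dt_1\cdots dt_r .\qedhere
\]
\end{proof}

We can now treat all unmixed ideals. Let $\fp_1,\dots,\fp_r$ be the associated primes of such an ideal $I$, and let $a_j$ be the least integer with $\fp_j^{a_j}R_{\fp_j}\subset IR_{\fp_j}$. Define
\[
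\tilde e(R/I)=\sum_{j=1}^r\binom{a_j+c-1}{c}\,e(R/\fp_j).
\]
If $I$ is radical, then $\tilde e(R/I)=e(R/I)$. So the following result contains Theorem \ref{thm-main}(b).

\begin{theorem}\label{thm-unmixed}
Let $I$ be an unmixed ideal of codimension $c\ge2$. Then, for every $y>0$,
\begin{equation}\label{eq-master}
\tilde e(R/I)\ge\frac{-\log\Prob(\xi_1+\dots+\xi_p>y)}{y^c}\ \prod_{i=1}^cm_i .
\end{equation}
In particular, $\prod_{i=1}^cm_i\le4(c+1)^2p^{c-1}\tilde e(R/I)$, and $m_1m_2\le10p\,\tilde e(R/I)$ if $c=2$.
\end{theorem}

\begin{proof}
Let $s>0$ and $z=\exp(-s)$. The ideal $(w_1,\dots,w_c)^a$ has a linear resolution. Hence parts (a) and (c) of Lemma \ref{lem-phi} give
\[
\kappa_{c,a}=\Phi(a,a+1,\dots,a+c-1;s)\ge\exp\Bigl(-\binom{a+c-1}{c}s^c\Bigr).
\]
As $I$ contains $\bigcap_j\fp_j^{(a_j)}$, Theorem \ref{thm-symbolic} yields
\begin{equation}\label{eq-exp}
\kappa_I\ge\exp\bigl(-\tilde e(R/I)\,s^c\bigr).
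\end{equation}
On the other hand, \eqref{eq-bs} and Lemma \ref{lem-phi}(a) show that
\[
\kappa_I=\sum_d\lambda_d\,\Phi(d;s)\le\Phi(m_1,\dots,m_p;s)\le\Phi(m_1,\dots,m_{c-1},m_c,\dots,m_c;s),
\]
where the last sequence has length $p$. We use Lemma \ref{lem-phi}(b) to raise $m_1,\dots,m_{c-1}$ to $m_c$, one at a time. Together with \eqref{eq-exp} this gives
\[
\tilde e(R/I)\,s^c\ge-\log\kappa_I\ge\frac{m_1\cdots m_c}{m_c^{\,c}}\,\bigl(-\log\Prob(\xi_1+\dots+\xi_p>m_cs)\bigr).
\]
Taking $s=y/m_c$ proves \eqref{eq-master}.

Now let $\lambda>1$ and $\theta=1-1/\lambda$. The expectation of $\exp(\theta\xi_i)$ is $\lambda$, so Markov's inequality gives
\[
\Prob(\xi_1+\dots+\xi_p>\lambda p)\le\lambda^p\exp(-(\lambda-1)p).
\]
Thus \eqref{eq-master} with $y=\lambda p$ shows that
\[
\prod_{i=1}^cm_i\le\frac{\lambda^c}{\lambda-1-\log\lambda}\;p^{c-1}\,\tilde e(R/I).
\]
For $c=2$ and $\lambda=7/2$ the fraction is less than $10$. In general we take $\lambda=(c+1)/(c-1)$. Since $\log\lambda\le\frac12(\lambda-\lambda^{-1})$, the fraction is at most
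\[
\frac{2\lambda^{c+1}}{(\lambda-1)^2}=\frac{(c+1)^2}{2}\Bigl(1+\frac2{c-1}\Bigr)^{c-1}<4(c+1)^2 .\qedhere
\]
\end{proof}

\begin{remark}
The passage from $e$ to $\tilde e$ accounts for the non-reduced counterexamples in \cite[Remark 2.4]{MNR}. These are multiple lines in $\PP^3$ with $e(R/I)=a$, $m_1=a$, and $m_2=a+1$. They satisfy $\tilde e(R/I)=\binom{a+1}{2}=\frac12m_1m_2$.
\end{remark}

\section{Unions of general linear spaces}\label{sec-4}

In this section $K$ has characteristic zero, except in the first assertion of Corollary \ref{cor-interp}. Fix $2\le c\le p$ and put $D=p-c$. Let $I_e$ be the ideal of a union of $e$ general $D$-planes in $\PP^p$. It is unmixed and radical, and its quotient ring has multiplicity $e$ and projective dimension at most $p$. If $I_e$ contains no non-zero form of degree $t$, then $m_i>t$ for all $i$, and therefore
\begin{equation}\label{eq-test}
k(c,p)\ge t^c/e .
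\end{equation}

We need two estimates for the number of planes that this requires. The first uses the stationarity argument of Nenashev \cite{N} and of Blomenhofer and Casarotti \cite{BC}. The second is in the spirit of Green's restriction theorem \cite{G}. Put $\nu_t=\binom{t+p}{p}$ and $\mu_t=\binom{t+D}{D}$.

\begin{lemma}\label{lem-planes}
\begin{enumerate}
\item If $e\ge\nu_t/\mu_t+\mu_t$, then $(I_e)_t=0$.
\item For all $e$ one has $\dim_K(I_e)_t\le\nu_t(1-\mu_t/\nu_t)^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a $D$-plane $L$. For general $D$-planes $L_1,\dots,L_j$, let $W(L_1,\dots,L_j)\subset H^0(\mathcal O_L(t))$ be the space of restrictions to $L$ of the forms of degree $t$ that vanish on $L_1,\dots,L_j$. Its dimension is $\delta_j=\dim(I_j)_t-\dim(I_{j+1})_t$. We have
\[
W(L_1,\dots,L_{j+1})\subset W(L_1,\dots,L_j)\cap W(L_2,\dots,L_{j+1}),
\]
so $\delta_{j+1}\le\delta_j$.

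If $\delta_{j+1}=\delta_j$, then the two spaces on the right coincide. Repeating this $j$ times along a general sequence $L_1,\dots,L_{2j}$ shows that $W(L_1,\dots,L_j)$ is independent of the general planes chosen. It is then invariant under the stabilizer of $L$ in $GL_{p+1}$. This group acts irreducibly on $H^0(\mathcal O_L(t))$, so $\delta_j$ is $0$ or $\mu_t$.

Thus each value strictly between $0$ and $\mu_t$ occurs at most once among the $\delta_j$. The value $\mu_t$ occurs at most $\nu_t/\mu_t$ times. Hence $\delta_e=0$. This says that every form in $(I_e)_t$ vanishes on a general $D$-plane, and so it is zero.

(b) For a space $V$ of forms of degree $t$, let $\rho(V)$ be the dimension of its restriction to a general $D$-plane. Then
\[
\rho(V+V')+\rho(V\cap V')\le\rho(V)+\rho(V').
\]
Therefore the sum of two non-zero subspaces that minimize $\rho(V)/\dim V$ also minimizes this ratio. The largest such subspace is $GL_{p+1}$-invariant, so it consists of all forms of degree $t$. It follows that $\rho(V)\ge(\mu_t/\nu_t)\dim V$ for every $V$. Now impose the $e$ planes one after another.
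\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Theorem \ref{thm-main} gives
\[
k(c,p)\le\min\{p!/D!,\ 4(c+1)^2p^{c-1}\}\quad\text{and}\quad k(2,p)\le10p .
\]
This contains the upper bounds in (a) and (c). For the upper bound in (b), use the first term of the minimum if $p\le c^2$. If $p\ge c^2$, use the second term and the estimate
\[
(p-1)\cdots(p-c+1)\ge p^{c-1}\Bigl(1-\frac{c(c-1)}{2p}\Bigr)\ge\frac12p^{c-1}.
\]
It remains to prove the lower bounds.

(a) Let $e=\lceil\nu_t/\mu_t+\mu_t\rceil$. Since $D<c$, we have $e\sim t^cD!/p!$ as $t\to\infty$. Lemma \ref{lem-planes}(a) and \eqref{eq-test} give $k(c,p)\ge p!/D!$.

(b) Let $t=cu$ and $t'=(c+1)u$, and let $e$ be the least integer greater than $(\nu_{t'}/\mu_{t'})\log(\nu_{t'}/\nu_u)$. Lemma \ref{lem-planes}(b) gives $\dim(I_e)_{t'}<\nu_u$. The multiples of degree $t'$ of a non-zero form of degree $t$ span a space of dimension $\nu_u$. Hence $(I_e)_t=0$. As $u\to\infty$ we have
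\[
e\sim\frac{D!}{p!}\,(c+1)^cu^c\cdot p\log(c+1).
\]
The claim follows from \eqref{eq-test}, because $(1+1/c)^c<3$.

(c) Let $u$ be large. By the proof of (a), there are sets of about $2u^2$ points in $\PP^2$ whose ideal has initial degree greater than $2u$. There are also unions of about $6u^2$ lines in $\PP^3$ whose ideal has initial degree greater than $6u$. Take $\lfloor(p-1)/2\rfloor$ ideals of the second kind and, if $p$ is even, one ideal of the first kind, all in disjoint sets of variables.

Their intersection $I$ is also their tensor product over $K$. So the initial degrees add, and so do the projective dimensions of the ideals. Hence $R/I$ has projective dimension at most $p$. Moreover, $m_1>ku$ and $e(R/I)\sim ku^2$, where $k=3p-3$ for odd $p$ and $k=3p-4$ for even $p$. Thus $k(2,p)\ge k$.
\end{proof}

\begin{example}\label{ex-lines}
Hartshorne and Hirschowitz \cite{HH} showed that $e$ general lines in $\PP^3$ have Hilbert function $\min\{\binom{t+3}{3},e(t+1)\}$. Suppose that $t\ge1$ and that $e=(t+2)(t+3)/6$ is an integer. Then the ideal of the lines is zero in degree $t$ and is $(t+1)$-regular. So $m_1=t+1$ and $m_2=t+2$, and equality holds in Theorem \ref{thm-main}(a). For $t=10$ we obtain $26$ lines with $m_1m_2=132>5\cdot26$. Thus the second question in Problem \ref{prob} has a negative answer.
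\end{example}

Irreducibility changes the lower bound in Theorem \ref{thm-sharp}(b) by a factor of at most $c+1$, as the next lemma shows.

\begin{lemma}\label{lem-irred}
Assume $D\ge1$ and $(I_e)_t=0$. Then some irreducible variety in $\PP^p$ of codimension $c$ and degree at most $(c+1)e$ lies on no hypersurface of degree $t$.
\end{lemma}

\begin{proof}
Let $f=(f_0,\dots,f_c)$ be a tuple of forms of bidegree $(e,1)$ on $\PP^1\times\PP^p$, and let $Y_f$ be its zero scheme. For general $f$, the scheme $Y_f$ is smooth and irreducible of dimension $D$, by Bertini's theorem. Its degree with respect to $\mathcal O(0,1)$ is $(c+1)e$. So its image $X_f\subset\PP^p$ is irreducible of codimension $c$ and has degree at most $(c+1)e$.

Let $L_1,\dots,L_e$ be the planes defined by $I_e$. Choose distinct points $u_1,\dots,u_e$ in $\mathbb A^1\subset\PP^1$. Put $f^*_0=l\prod_j(u-u_j)$, where the linear form $l$ vanishes identically on no $L_j$. By interpolation, choose $f_1^*,\dots,f_c^*$ so that they define $L_j$ at $u=u_j$ for every $j$. At a general point of $\{u_j\}\times L_j$ the differentials of $f_0^*,\dots,f_c^*$ are independent. Hence the family of all $Y_f$ is smooth over its parameter space at such a point.

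Suppose that the general $X_f$ lies on a hypersurface of degree $t$. Specializing along a curve through $f^*$, we get a non-zero form of degree $t$ that vanishes at all these smooth points. It then vanishes on every $L_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-interp}]
The ideal of the subscheme is saturated, so $p\le N$. In any characteristic, Theorem \ref{thm-main}(b) gives $m_1^c\le4(c+1)^2N^{c-1}e\le6^cN^{c-1}e$.

For optimality, apply Lemma \ref{lem-irred} to the examples in the proof of Theorem \ref{thm-sharp}(b) with $p=N$. We obtain irreducible varieties of arbitrarily large degree $e$ with
\[
m_1^c\ge\frac{(N-1)\cdots(N-c+1)}{3(c+1)\log(c+1)}\;e .
\]
The numerator is at least $((N-1)/3)^{c-1}$, and the $c$-th root of the denominator is bounded independently of $c$. Thus $m_1$ is at least a positive absolute constant times $N^{1-1/c}e^{1/c}$.
\end{proof}

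We end with a question about the exact constant in codimension two.

\begin{remark}\label{rem-hermite}
For $c=2$, the ideal $I_e$ has Hilbert polynomial $(1-\Delta^2)^e\binom{t+p}{p}$, where $\Delta$ is the backward difference operator. After the substitution $t=y\sqrt{2e}$ and rescaling, it converges as $e\to\infty$ to the Hermite polynomial $\exp(-\frac12\frac{d^2}{dy^2})\,y^p$. Let $\zeta_p$ be the largest zero of this polynomial. Is $k(2,p)=2\zeta_p^2$? This is true for $p=2$ and $p=3$ by Theorem \ref{thm-sharp}(a), and it would give $k(2,p)\sim8p$. We have no proof for $p\ge4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} A.~T. Blomenhofer and A.~Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{BS} M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen-Macaulay case}, Algebra Number Theory \textbf{6} (2012), 437--454.

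\bibitem{C} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{ES} D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem{G} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Ha} T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{HH} R.~Hartshorne and A.~Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, Lecture Notes in Math. \textbf{961}, Springer, 1982, 169--188.

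\bibitem{HK} J.~Herzog and M.~K\"uhl, \emph{On the Betti numbers of finite pure and linear resolutions}, Comm. Algebra \textbf{12} (1984), 1627--1646.

\bibitem{HS} J.~Herzog and H.~Srinivasan, \emph{Bounds for multiplicities}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2879--2902.

\bibitem{HoHu} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c con-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem{HM} C.~Huneke and M.~Miller, \emph{A note on the multiplicity of Cohen-Macaulay algebras with pure resolutions}, Canad. J. Math. \textbf{37} (1985), 1149--1162.

\bibitem{MNR} J.~Migliore, U.~Nagel, and T.~R\"omer, \emph{The multiplicity conjecture in low codimensions}, Math. Res. Lett. \textbf{12} (2005), 731--747; arXiv:math/0410497.

\bibitem{MNR2} J.~Migliore, U.~Nagel, and T.~R\"omer, \emph{Extensions of the multiplicity conjecture}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2965--2985.

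\bibitem{N} G.~Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 272--276.

\bibitem{Se} J.-P. Serre, \emph{Alg\`ebre locale. Multiplicit\'es}, Lecture Notes in Math. \textbf{11}, Springer, 1965.

\end{thebibliography}

\end{document}
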